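\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\N}{\mathscr N}
\newcommand{\OO}{\mathscr O}
\newcommand{\wt}{\widetilde}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\bord}{\partial_\infty\wt M}

\title{A short proof of the Khintchine theorem\\
for spiraling under equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $m_F$ be a finite Gibbs measure for the geodesic flow of a manifold
with pinched negative curvature. Paulin and Pollicott proved a
Khintchine-type theorem for the time that $m_F$-typical geodesics spend
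near a closed geodesic, or near another compact locally convex subset. We
give a short proof of it, from the invariance, ergodicity and product
structure of $m_F$ and the shadow lemma. The proof also shows that the
hypotheses of orbit growth, of malnormality and of regularity of the
approximating function can be removed.\footnote{{\bf Keywords:} geodesic
flow, Gibbs measure, spiraling, Khintchine theorem, logarithm law,
shrinking targets. {\bf AMS codes:} 37D35, 37D40, 53C22, 11J83.}
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold whose sectional
curvature lies in an interval $[-b^2,-1]$, and let $D_0$ be a closed
geodesic of $M$. A typical geodesic follows $D_0$ during longer and longer
intervals of time, and we are concerned with how fast these intervals
grow. Here typical refers to the Gibbs measure $m_F$ of a
H\"older-continuous function $F:T^1M\to\RR$. Write $P$ for the pressure of
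$F$, and $P_0$ for the larger of the averages of $F$ on the two periodic
orbits of the geodesic flow that project onto $D_0$.

Fix $\epsilon_0>0$ and a Lipschitz map
$\psi:[0,+\infty)\to[0,+\infty)$. Let $E(\psi)$ consist of the vectors
$v\in T^1M$ such that, for arbitrarily large $t$, the geodesic of $v$,
lifted to the universal cover, stays within $\epsilon_0$ of one lift of
$D_0$ throughout $[t,t+\psi(t)]$. The model case of the main theorem of
\cite{PP} reads as follows.

\begin{theo}[Paulin-Pollicott]\label{theo:intro}
For $M$ compact, the set $E(\psi)$ has full $m_F$-measure when
$\int_0^{+\infty}e^{-(P-P_0)\psi(t)}\,dt=+\infty$, and is $m_F$-negligible
otherwise.
\end{theo}

The full statement \cite[Theo.~4.1]{PP} allows any orbifold
$M=\Ga\bs\wt M$ on which $m_F$ is finite. It replaces $D_0$ by the convex
core of an almost malnormal convex-cocompact subgroup $\Ga_0$ of infinite
index, and assumes that the weighted orbit sums of $\Ga$ and $\Ga_0$ have
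purely exponential growth. We prove this full statement in Section
\ref{sec:spiral}, and somewhat more: Theorem \ref{theo:main} holds for
every convex-cocompact subgroup and every map $\psi$, with no growth
hypothesis. It implies the logarithm law of \cite{PP} (Corollary
\ref{coro:log}).

Such results originate in Sullivan's work on cusp excursions \cite{Sul2}.
For $F=0$, the spiraling theorem was obtained by Hersonsky and Paulin
\cite{HP}, and extended to rank one CAT$(0)$ spaces by Bray and Zimmer
\cite{BZ}; both papers assume malnormality and exponential orbit growth.
Kelmer and Oh \cite{KO} derive related hitting time estimates in constant
curvature from exponential mixing.

The proofs in \cite{HP,PP,BZ} enumerate the lifts of $D_0$ by their
distance to a base point. In \cite{PP} this requires a weighted count of
$\Ga/\Ga_0$ (Lemma 4.4 there, whose hypothesis is checked by mixing), a
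dictionary between lifts and spiraling times (Proposition 4.6), and a study
of the relative position of two lifts, based on malnormality (Lemma 4.11).

We work in $T^1M$ instead, as in the shrinking target problems of
\cite{KM}, and these three steps disappear. Let $K(T)$ be the set of
vectors that follow $D_0$ during $[0,T]$. The shadow lemma, applied along a
single lift of $D_0$, gives its mass, and invariance then gives the mass of
the same event at any later time. The main observation is that a geodesic
which starts to follow $D_0$ is, at that moment, in a fixed compact set.
There $m_F$ is comparable to a product of a measure on pasts and a measure
on futures, so what comes next is quasi-independent of all earlier
spiraling. The second moment method finishes the proof.

The ingredients are classical. Cutting an orbit at a visit to a compact set
in order to bound a second moment is familiar from proofs of the
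Hopf-Tsuji-Sullivan theorem (see \cite[Chap.~1]{Rob}). Overlapping time
intervals are absorbed in a geometric series, as Chernov and Kleinbock
\cite[\S 3]{CK} do for cylinders in subshifts of finite type.

\section{Background on Gibbs measures}\label{sec:back}

Let $\wt M$ be a complete simply connected Riemannian manifold of dimension
at least $2$, with sectional curvature in $[-b^2,-1]$. Fix $x_0\in\wt M$
and a nonelementary discrete group $\Ga$ of isometries of $\wt M$. We write
$\pi:T^1\wt M\to\wt M$ and $p:T^1\wt M\to T^1M=\Ga\bs T^1\wt M$ for the
projections, and $(g^t)$ for both geodesic flows. The geodesic
$g_v(t)=\pi(g^tv)$ has endpoints $v_\pm\in\bord$. The limit set of a
subgroup $G$ of $\Ga$ is $\Lambda G$. Balls $B(x,R)$ and neighbourhoods
$\N_rC$ are closed. Put
\[
|\ga|=d(x_0,\ga x_0),\qquad U_R=\pi^{-1}(B(x_0,R)).
\]
For $\xi\in\bord$, let $t\mapsto\xi_t$ be the geodesic ray from $x_0$ to
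$\xi$. The shadow $\OO_R(\ga)$ is the compact set of those $\xi$ whose ray
meets $B(\ga x_0,R)$.

We write $f\lesssim h$ if $f\le c\,h$ for some constant $c>0$, and
$f\asymp h$ if $f\lesssim h\lesssim f$. The constants may depend on the
fixed data and on the radii $r,R$, but never on times, group elements or
subsets of $\bord$.

We use two standard facts of CAT$(-1)$ geometry (see \cite[Part II]{BH}
for background). Here $C$ is a nonempty closed convex subset of $\wt M$.
\begin{itemize}
\item[(G1)] The functions $t\mapsto d(g_v(t),C)$ and
$t\mapsto d(g_v(t),g_w(t))$ are convex. In particular the second one is at
most $d(\pi v,\pi w)$ for $t\ge0$ if $v_+=w_+$, and for $t\le0$ if
$v_-=w_-$.
\item[(G2)] For all $r,\epsilon>0$ there is $L\in\NN$ such that
$g_v([s-L,t+L])\subset\N_rC$ implies $g_v([s,t])\subset\N_\epsilon C$.
(Cut the quadrilateral formed by the two endpoints and their projections to
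$C$ into two triangles, and compare with the hyperbolic plane.)
\end{itemize}

Let $\wt F:T^1\wt M\to\RR$ be H\"older-continuous and $\Ga$-invariant, and
let $\int_x^y\wt F$ be its integral along the unit tangent vectors of the
segment from $x$ to $y$. The critical exponent of a subgroup $G$ of $\Ga$
is
\[
\delta_{G,F}=\limsup_{n\to+\infty}\frac1n\log
\sum_{\ga\in G,\ n-1<|\ga|\le n}e^{\int_{x_0}^{\ga x_0}\wt F}.
\]
We suppose throughout that $\delta=\delta_{\Ga,F}$ is finite. The following
three facts from \cite{PPS}, all of which also serve as background in
\cite{PP}, are what we need about Gibbs measures.
\begin{itemize}
\item[(P1)] \emph{Patterson measures and Mohsen's shadow lemma}
\cite[\S 3.6, Lem.~3.10]{PPS}. Every nonelementary subgroup $G$ of $\Ga$
has a Patterson measure $\mu$ for $\wt F$ at $x_0$. It is finite, its
support is $\Lambda G$, and for every large enough $R$,
\[
\mu(\OO_R(\ga))\asymp e^{\int_{x_0}^{\ga x_0}\wt F\,-\,\delta_{G,F}|\ga|}
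\qquad(\ga\in G).
\]
\item[(P2)] \emph{The Gibbs measure} \cite[\S 3.7, Lem.~3.4,
\S 2.6]{PPS}. Let $\mu^+$ and $\mu^-$ be Patterson measures of $\Ga$ for
$\wt F$ and for $v\mapsto\wt F(-v)$. In Hopf's coordinates $(v_-,v_+,t)$,
where $t$ is arclength on the line from $v_-$ to $v_+$, the Gibbs measure
has the form
\[
d\wt m_F(v)=e^{\phi(v)}\,d\mu^-(v_-)\,d\mu^+(v_+)\,dt,
\]
with $\phi$ bounded on each $U_R$. It does not depend on $x_0$, and is
invariant under $\Ga$ and $(g^t)$. It induces a flow-invariant measure
$m_F$ on $T^1M$, with
$\int f\,d\wt m_F=\int\sum_{\ga\in\Ga}f\circ\ga\;dm_F$ for Borel $f\ge0$.
\item[(P3)] \emph{Ergodicity} \cite[Coro.~5.15]{PPS}. If $m_F$ is finite,
it is ergodic for $(g^t)$.
\end{itemize}

The product structure will be used in the following form (compare with the
proof of \cite[Prop.~4.7]{PP}). For compact subsets $Y,Z$ of $\bord$, let
\[
[Y,Z]_R=p\big(\{v\in U_R:\ v_-\in Y,\ v_+\in Z\}\big).
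\]

\begin{lemm}\label{lem:product}
For every large enough $R$, we have
\[
m_F([Y,Z]_R)\lesssim\mu^-(Y)\,\mu^+(Z),
\]
\[
m_F([Y,\bord]_R)\asymp\mu^-(Y),\qquad m_F([\bord,Z]_R)\asymp\mu^+(Z).
\]
\end{lemm}

\begin{proof}
For each $v$, at most $\#\{\ga\in\Ga:|\ga|\le2R\}$ elements of $\Ga$ send
$v$ into $U_R$. Hence (P2) gives
$m_F(pV)\asymp\wt m_F(V)\asymp(\mu^-\otimes\mu^+\otimes dt)(V)$ for compact
$V\subset U_R$. A geodesic spends time at most $2R$ in $B(x_0,R)$, and the
three upper bounds follow.

Choose disjoint compact neighbourhoods $Z_1,Z_2\subset\bord$ of two points
of $\Lambda\Ga$. They have positive mass for $\mu^-$ and $\mu^+$. Let
$2\theta>0$ be the distance between them, for some metric defining the
topology of $\bord$. If $R$ is large, then by compactness every line whose
endpoints are at least $\theta$ apart meets $B(x_0,R-1)$, and so spends
time at least $2$ in $B(x_0,R)$. Every point of $\bord$ is at distance at
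least $\theta$ from $Z_1$ or from $Z_2$. Fubini's theorem now gives the two
lower bounds.
\end{proof}

\section{Almost sure spiraling}\label{sec:spiral}

We keep the notation of Section \ref{sec:back}. Let $\Ga_0$ be a
convex-cocompact subgroup of $\Ga$: its limit set has at least two points,
and $\Ga_0$ acts cocompactly on the convex hull $C_0$ of $\Lambda\Ga_0$.
Put
\[
\delta_0=\delta_{\Ga_0,F},\qquad \eta=\delta-\delta_0 .
\]
We have $0\le\eta<+\infty$, because $\Ga_0$ is an infinite subgroup of
$\Ga$ and $\wt F$ is bounded on $\pi^{-1}(C_0)$.

Call a compact interval $I$ an \emph{$r$-excursion} of $v\in T^1\wt M$ if
$g_v(I)\subset\ga\N_rC_0$ for some $\ga\in\Ga$. Fix $\epsilon_0>0$ and an
arbitrary map $\psi:[0,+\infty)\to[0,+\infty)$. The set $\wt E(\psi)$ of
\emph{$(\epsilon_0,\psi)$-Liouville vectors} of \cite{HP,PP} consists of
those $v$ for which $[t,t+\psi(t)]$ is an $\epsilon_0$-excursion for
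arbitrarily large $t$. For $n\in\NN$, let $\psi_n=\inf_{[n,n+1]}\psi$.

\begin{theo}\label{theo:main}
Suppose that $m_F$ is finite. If $\sum_ne^{-\eta\psi_n}$ diverges, then
$\wt m_F$-almost every vector is in $\wt E(\psi)$. If it converges, then
$\wt E(\psi)$ is $\wt m_F$-negligible.
\end{theo}

\noindent{\bf Remarks.} (1) If $\psi$ is measurable and its oscillation on
$[n,n+1]$ is bounded for large $n$, then the series converges if and only
if $\int_0^{+\infty}e^{-\eta\psi(t)}\,dt$ does. This applies to Lipschitz
maps. It also applies to the maps of \cite[\S 4]{PP}, which satisfy
$\psi(s)\le\psi(t)+c_3$ whenever $s,t\ge c_2$ and $s\le t+c_2$, for some
$c_2,c_3>0$. Thus Theorem \ref{theo:main} contains \cite[Theo.~4.1]{PP}.

\smallskip
(2) Theorem \ref{theo:intro} is the case where $C_0$ is a lift of $D_0$ and
$\Ga_0$ is its stabiliser. Indeed $m_F$ is finite when $M$ is compact,
$\delta=P$ by \cite[Theo.~6.1]{PPS}, and $\delta_0=P_0$ by the proof of
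Lemma \ref{lem:shell}.

\smallskip
(3) The introduction of \cite{PP} describes $E(\psi)$ by asking that the
geodesic stay in $\N_{\epsilon_0}D_0\subset M$, with no reference to a
lift. One must then take $\epsilon_0$ small, since this neighbourhood could
be all of $M$, and the conclusion is the same. The divergence case is
immediate. For the other one, choose $\theta\in(0,1]$ such that distinct
translates of $T^1C_0$ are more than $2\theta$ apart. By compactness, if
$\epsilon_0$ is small, the unit tangent vectors of any geodesic segment of
length at least $1$ in $\N_{\epsilon_0}D_0$ are within $\theta$ of
$T^1D_0$. By connectedness the segment has a lift in $\N_1C_0$. As
$\psi\to+\infty$ in the convergence case, Theorem \ref{theo:main} with
radius $1$ applies.

\bigskip
\noindent{\bf Proof of Theorem \ref{theo:main}.} Normalise $m_F$ to be a
probability measure. Take $x_0\in C_0$, and $\Delta\ge1$ such that
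$C_0\subset\Ga_0B(x_0,\Delta)$. For $r>0$ and $T\ge0$, define
\[
\wt K_r(T)=\{v\in T^1\wt M:\ g_v([0,T])\subset\N_rC_0\},\qquad
K_r(T)=p(\wt K_r(T)).
\]
Thus $[t,t+T]$ is an $r$-excursion of $v$ exactly when
$g^tp(v)\in K_r(T)$. Translating by $\Ga_0$, we see that
\begin{equation}\label{eq:lift}
K_r(T)=p\big(\wt K_r(T)\cap U_{r+\Delta}\big).
\end{equation}
In particular $K_r(T)$ is compact. We estimate the mass of these sets, then
their correlations, and conclude by a Borel-Cantelli argument.

For $R\ge\Delta$ and $T\ge0$, let
\[
\Sigma_R(T)=\{\alpha\in\Ga_0:\ T-R\le|\alpha|\le T+R\},\qquad
Y_R(T)=\bigcup_{\alpha\in\Sigma_R(T)}\OO_R(\alpha).
\]
The triangle inequality gives
\begin{align}
d(\xi_T,\Ga_0x_0)\le R\quad&\Longrightarrow\quad\xi\in Y_R(T),
\label{eq:in}\\
\alpha\in\Sigma_R(T),\ \xi\in\OO_R(\alpha)\quad&\Longrightarrow\quad
d(\xi_T,\alpha x_0)\le3R.\label{eq:out}
\end{align}
For \eqref{eq:out}, note that $d(\xi_s,\alpha x_0)\le R$ forces
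$|s-T|\le2R$.

The next lemma rests on the counting argument of Sullivan \cite{Sul1} and
Coornaert \cite{Coo}. For $F=0$, estimates of this kind appear in
\cite{HP,BZ}.

\begin{lemm}\label{lem:shell}
For every large enough $R$, we have $\mu^+(Y_R(T))\asymp e^{-\eta T}$ for
$T\ge0$.
\end{lemm}

\begin{proof}
By \eqref{eq:out}, no point lies in more than
$\#\{\ga\in\Ga:|\ga|\le6R\}$ of the shadows forming $Y_R(T)$. So (P1) gives
\[
\mu^+(Y_R(T))\asymp e^{-\delta T}a(T),\qquad\text{where}\quad
a(T)=\sum_{\alpha\in\Sigma_R(T)}e^{\int_{x_0}^{\alpha x_0}\wt F}.
\]
It remains to see that $a(T)\asymp e^{\delta_0T}$. This is a hypothesis in
\cite[Theo.~4.1]{PP}, but it always holds.

If $\Ga_0$ is nonelementary, the same computation for a Patterson measure
$\nu$ of $\Ga_0$ gives $\nu(Y_R(T))\asymp e^{-\delta_0T}a(T)$. The rays
from $x_0$ to $\Lambda\Ga_0$ lie in $C_0$, so
$\Lambda\Ga_0\subset Y_R(T)$ by \eqref{eq:in}. Hence $\nu(Y_R(T))$ is the
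total mass of $\nu$, as required.

Otherwise $C_0$ is a line, along which $\wt F$ is periodic, with averages
$P_+$ and $P_-$ in the two directions. The set $\Sigma_R(T)$ consists of
the $\alpha\in\Ga_0$ such that $\alpha x_0$ is within $R$ of one of the two
points of $C_0$ at distance $T$ from $x_0$. There are boundedly many such
$\alpha$, and at least one for each point. Hence
$a(T)\asymp e^{P_+T}+e^{P_-T}\asymp e^{\max\{P_+,P_-\}T}$, and
$\max\{P_+,P_-\}=\delta_0$ by the definition of $\delta_0$.
\end{proof}

\begin{prop}\label{prop:mass}
For every large enough $r$, we have $m_F(K_r(T))\asymp e^{-\eta T}$ for
$T\ge0$.
\end{prop}

\begin{proof}
Let $R=r+\Delta$. By Lemmas \ref{lem:product} and \ref{lem:shell}, it
suffices to show that
\[
[\bord,Y_{r/4}(T)]_{r/4}\ \subset\ K_r(T)\ \subset\ [\bord,Y_{2R}(T)]_R .
\]
Let $v\in U_{r/4}$ with $\xi=v_+\in Y_{r/4}(T)$. Then
$d(g_v(T),\xi_T)\le r/4$ by (G1), and $d(\xi_T,C_0)\le3r/4$ by
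\eqref{eq:out}. So $g_v(0)$ and $g_v(T)$ lie in the convex set $\N_rC_0$,
and $v\in\wt K_r(T)$.

Next let $v\in\wt K_r(T)\cap U_R$ and $\xi=v_+$. The point $g_v(T)$ is
within $R$ of both $\xi_T$ and $\Ga_0x_0$. So $\xi\in Y_{2R}(T)$ by
\eqref{eq:in}, and \eqref{eq:lift} gives the second inclusion.
\end{proof}

The following quasi-independence property is the heart of the proof.

\begin{prop}\label{prop:indep}
For every large enough $r$, and all $S,T,t\ge0$, we have
\[
m_F\big(K_r(S)\cap g^{-t}K_r(T)\big)\lesssim
e^{-\eta\min\{S,t\}}\;e^{-\eta T}.
\]
\end{prop}

\begin{proof}
Since $K_r(S)$ decreases with $S$, we may assume that $S\le t$. By
invariance, the mass to be bounded is that of $A=g^tK_r(S)\cap K_r(T)$. Let
$R=r+\Delta$ and $W=p^{-1}(A)\cap U_R$. This set is compact, and $p(W)=A$
by \eqref{eq:lift}. Let $W_\pm=\{w_\pm:w\in W\}$. Then
$A\subset[W_-,W_+]_R$, so Lemma \ref{lem:product} gives
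\[
m_F(A)\lesssim\mu^-(W_-)\,\mu^+(W_+)\lesssim
m_F([W_-,\bord]_R)\;m_F([\bord,W_+]_R).
\]
Every $w\in W$ has the $r$-excursion $[-t,S-t]$, which lies in
$(-\infty,0]$, and the $r$-excursion $[0,T]$. Let $v\in U_R$. By (G1), the
first interval is an $(r+2R)$-excursion of $v$ if $v_-=w_-$, and the second
one is if $v_+=w_+$. Therefore
\[
[W_-,\bord]_R\subset g^tK_{r+2R}(S),\qquad
[\bord,W_+]_R\subset K_{r+2R}(T).
\]
Invariance and Proposition \ref{prop:mass} yield
$m_F(A)\lesssim e^{-\eta S}e^{-\eta T}$.
\end{proof}

Fix $r\ge\epsilon_0$ for which both propositions hold, and let $c\ge1$ be
at least as large as their implied constants.

\medskip
\noindent\emph{The convergence case.} Here $\psi_n\to+\infty$. If
$t\in[n,n+1]$ and $\psi_n\ge1$, then $[t,t+\psi(t)]$ contains
$[n+1,n+\psi_n]$. Hence
\[
p(\wt E(\psi))\subset\limsup_n\ g^{-(n+1)}K_r(\psi_n-1).
\]
The $n$-th set on the right has mass at most $c\,e^{\eta}e^{-\eta\psi_n}$.
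By the Borel-Cantelli lemma, $\wt E(\psi)$ is negligible.

\medskip
\noindent\emph{The divergence case.} Fix $L\in\NN$, and put
\[
A_n=g^{-(n-L)}K_r(\psi_n+2L),\qquad q_n=e^{-\eta(\psi_n+2L)},\qquad
H_L=\limsup_nA_n .
\]
Thus $p(v)\in H_L$ if and only if $[n-L,n+\psi_n+L]$ is an $r$-excursion of
$v$ for infinitely many $n$. We claim that
\begin{equation}\label{eq:uniform}
m_F(H_L)\ge\frac1{2c^3}.
\end{equation}
By invariance and the two propositions, for $k\le n$,
\[
m_F(A_n)\ge q_n/c,\qquad
m_F(A_k\cap A_n)\le c\,\big(q_k+e^{-\eta(n-k)}\big)\,q_n .
\]
If $\eta=0$, the first inequality already proves the claim. If $\eta>0$, we
use the second moment argument of Chung and Erd\H{o}s \cite{CE}. Let
$f=\sum_{n=N}^{N'}\mathbf 1_{A_n}$ and $Q=\sum_{n=N}^{N'}q_n$. By the
Cauchy-Schwarz inequality,
\[
m_F\Big(\bigcup_{n\ge N}A_n\Big)\ \ge\
\frac{\big(\int f\,dm_F\big)^2}{\int f^2\,dm_F}\ \ge\
\frac{(Q/c)^2}{2c\,\big(Q^2+Q/(1-e^{-\eta})\big)}.
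\]
Let $N'\to+\infty$, so that $Q\to+\infty$, and then let $N\to+\infty$. This
proves \eqref{eq:uniform}.

The description of $H_L$ by excursions shows that $g^sH_{L+1}\subset H_L$
for $|s|\le1$. So the sets $H_L$ decrease, and their intersection $H$ is
flow-invariant. By \eqref{eq:uniform} it has positive mass, hence full mass
by (P3).

Finally let $p(v)\in H$, and let $L$ be given by (G2) for $r$ and
$\epsilon_0$. Since $p(v)\in H_{L+2}$, the interval $[n,n+\psi_n+2]$ is an
$\epsilon_0$-excursion of $v$ for infinitely many $n$. It contains
$[t_n,t_n+\psi(t_n)]$ if we choose $t_n\in[n,n+1]$ with
$\psi(t_n)\le\psi_n+1$. Hence $v\in\wt E(\psi)$, and Theorem
\ref{theo:main} is proved. \hfill$\Box$

\bigskip
The proof above did not require $\eta$ to be positive, but the logarithm
law does. Positivity is \cite[Lem.~4.2]{PP} in the almost malnormal case,
where it is drawn from the uniqueness of equilibrium states; see \cite{DOP}
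for $F=0$. Here is a direct argument.

\begin{prop}\label{prop:gap}
If $\Ga_0$ has infinite index in $\Ga$, then $\delta_0<\delta$.
\end{prop}

\begin{proof}
We have $\Lambda\Ga_0\ne\Lambda\Ga$, for otherwise
$\Ga x_0\subset C_0\subset\Ga_0B(x_0,\Delta)$ and the index would be
finite. So the complement of $\Lambda\Ga_0$ has positive $\mu^-$-mass.
Suppose that $\eta=0$. By Lemma \ref{lem:shell}, the set $\limsup_nY_R(n)$
has positive $\mu^+$-mass, and by \eqref{eq:out} it lies in $\Lambda\Ga_0$.
Hence $V=\{v:v_-\notin\Lambda\Ga_0,\ v_+\in\Lambda\Ga_0\}$ has positive
$\wt m_F$-mass.

For $v\in V$, by (G1) and (G2), the times at which $g_v$ is in $\N_1C_0$
form a half-line $[\tau(v),+\infty)$. Let $V_0=\{v\in V:-1<\tau(v)\le0\}$.
The $\Ga_0$-invariant sets $g^kV_0$, for $k\in\ZZ$, partition $V$. Their
images in $\Ga_0\bs T^1\wt M$ are thus disjoint, and have the same positive
mass for the locally finite measure induced by $\wt m_F$. For $k\ge0$ they
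all lie in the compact set $\Ga_0\bs\pi^{-1}(\N_1C_0)$, a contradiction.
\end{proof}

We end with the logarithm law, deduced in the usual way (see
\cite{HP,PP}). Let $\mathfrak p(v,t)$ be the supremum of the lengths of the
$\epsilon_0$-excursions of $v$ containing $t$, or $0$ if there is none.

\begin{coro}\label{coro:log}
If $m_F$ is finite and $\Ga_0$ has infinite index in $\Ga$, then
\[
\limsup_{t\to+\infty}\frac{\mathfrak p(v,t)}{\log t}
=\frac1{\delta-\delta_0}
\qquad\text{for $\wt m_F$-almost every $v$.}
\]
\end{coro}

\begin{proof}
Apply Theorem \ref{theo:main} to $\psi(t)=\kappa\log(1+t)$. For
$\kappa=1/\eta$ the series diverges, which gives the lower bound. For
$\kappa>1/\eta$ it converges. So for almost every $v$ there is $t_0\ge0$
such that no interval $[s,s+\psi(s)]$ with $s\ge t_0$ is an
$\epsilon_0$-excursion. An $\epsilon_0$-excursion containing a time
$t\ge t_0+\psi(t_0)$ must then begin at some $s\in(t_0,t]$, and has length
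less than $\psi(s)\le\psi(t)$. Let $\kappa$ decrease to $1/\eta$ along a
sequence.
\end{proof}

\end{document}
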